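\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}

\begin{document}
\title{Perfect power denominators on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everest, Reynolds and Stevens proved that, for each $f>1$, an elliptic
curve has only finitely many rational points $P$ such that
$x(P)=A_P/B_P^2$ with $B_P$ an $f$th power. We give a simpler proof.
The substitution $X=s^{2f}+s^{-2f}$ lifts these points to one
hyperelliptic curve over one number field, and Faltings' Theorem applies
to that curve.
\end{abstract}

\maketitle

Fix an elliptic curve
\begin{equation}\label{weierstrass}
E:\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\Z.
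\end{equation}
Our reference for the standard theory is \cite{silverman}. The
$x$-coordinate of an affine point $P\in E(\Q)$ has a square denominator,
so we may write
\[
x(P)=\frac{A_P}{B_P^2},\qquad \gcd(A_P,B_P)=1,\quad B_P\ge 1.
\]
By Siegel's Theorem, $B_P=1$ holds only finitely often. Everest, Reynolds
and Stevens \cite[Theorem 1.1]{ers} extended this to the equation
\begin{equation}\label{power}
B_P=q^f,\qquad q\in\Z.
\end{equation}

\begin{theorem}[Everest, Reynolds and Stevens]\label{main}
Fix an integer $f>1$. The set of points $P\in E(\Q)$ which satisfy
\eqref{power} for some integer $q$ is finite.
\end{theorem}

The purpose of this note is to give a short proof of Theorem~\ref{main}.
(The further results of \cite{ers}, on prime power denominators under an
isogeny hypothesis and on the curves $u^3+v^3=D$, are independent of it
and are not treated here.)

The idea is to move two roots of the cubic to $\pm2$, so that $E$ becomes
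\begin{equation}\label{model}
Y^2=(X^2-4)(X-\lambda),\qquad \lambda\ne\pm2,
\end{equation}
and then to write $X=u+u^{-1}$. A prime in the numerator or the
denominator of $u$ occurs to the same power in the denominator of $X$.
Thus \eqref{power} says, in essence, that $u=s^{2f}$, and this turns
\eqref{model} into
\begin{equation}\label{curve}
w^2=s^{4f}-\lambda s^{2f}+1.
\end{equation}

The arithmetic results we quote are the same three that are quoted in
\cite{ers}: finiteness of the class number, Dirichlet's $S$-unit theorem
and Faltings' Theorem. What is simplified is the reduction to Faltings'
Theorem, so the proof remains ineffective. The reduction can be reversed,
which shows that any proof of Theorem~\ref{main} must establish some cases
of the Mordell Conjecture.

\begin{proposition}\label{converse}
Suppose $\lambda\ne\pm2$ is an integer. A rational point $(s,w)$ on
\eqref{curve}, with $s=a/b\ne0$ in lowest terms, gives a rational point
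$P$ on \eqref{model} with $B_P=|ab|^f$. Consequently, Theorem~\ref{main}
implies that \eqref{curve} has finitely many rational points.
\end{proposition}

\begin{example}
Take $\lambda=T^{2f}$ for an integer $T>1$. Then $(s,w)=(T,1)$ lies on
\eqref{curve}, and it gives the point
\[
P=\left(\frac{T^{4f}+1}{T^{2f}},\ \frac{T^{4f}-1}{T^{3f}}\right)
\]
on $Y^2=(X^2-4)(X-T^{2f})$, for which $B_P=T^f$.
\end{example}

\subsection{Earlier Proofs}
The argument in \cite{ers} adapts one of Siegel's. It takes square roots
$z_i$ of the three numbers $A_P-e_iB_P^2$, where the $e_i$ are the roots
of the cubic. A coprimality argument shows that the six numbers
$z_i\pm z_j$ are $2f$th powers up to units, and Siegel's identity then
produces points on a finite family of twisted Fermat curves of genus
$(2f-1)(f-1)$. One more step is needed to recover $P$ from these points;
see \cite[\S4]{cr}, which follows \cite{thesis}. The recent quantitative
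version of Bhakta \cite[\S2]{bhakta} takes the same route, and Nowroozi
and Siksek \cite[\S5]{ns} use the same factorization to build a Frey
curve.

From \cite{ers} we keep the plan of extracting roots in a fixed number
field and then invoking Faltings. However, we extract just one square root
and one $2f$th root. The factors $z_i\pm z_j$, Siegel's identity and the
family of twists are not needed. Neither is the recovery step, because
$x(P)$ is given as a function of $s$.

Theorem~\ref{main} is also a case of Darmon's finiteness theorem for
curves with multiplicities \cite{darmon}, which grew out of \cite{dg}.
That proof obtains a covering from Riemann's existence theorem, controls
the ramification in its fibres by a theorem of Chevalley--Weil type, and
applies the theorems of Hermite and Faltings. Our argument can be read as
an instance of this principle in which the covering is simple enough that
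none of the general theory is required. No novelty is claimed for the
covering itself. Explicit coverings of elliptic curves with one branch
point were given by Rubinstein-Salzedo \cite{rs}. The closest construction
we know is that of Amoyal \cite[\S4.1]{amoyal}, who uses the same
$2$-isogeny, followed by a cube root where we take a $2f$th root, in order
to count integral points.

Section~\ref{proofsection} contains the whole proof of
Theorem~\ref{main}. Section~\ref{curvesection} proves
Proposition~\ref{converse}.

\section{Proof of Theorem \ref{main}}\label{proofsection}

By a valuation of a number field $K$ we mean a non-archimedean one,
normalized so that $v(K^*)=\Z$. For a positive integer $N$, we write
$v\nmid N$ when $v(N)=0$. Faltings' Theorem \cite{faltings} states that a
smooth, geometrically irreducible curve of genus at least $2$ over a
number field has finitely many points over that field.

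The following lemma is familiar from the proof of the weak Mordell--Weil
Theorem \cite[\S VIII.1]{silverman}.

\begin{lemma}\label{roots}
Let $K$ be a number field and let $n,N$ be positive integers. There is a
finite extension of $K$ which contains an $n$th root of every $a\in K^*$
such that $n\mid v(a)$ for all valuations $v\nmid N$ of $K$.
\end{lemma}

\begin{proof}
We are free to replace $N$ by a multiple. Since the class number is
finite, we may therefore assume that $R=O_K[1/N]$ is a principal ideal
domain. Each such $a$ is then a unit of $R$ times an $n$th power in $K^*$.
By Dirichlet's theorem $R^*$ is finitely generated, and it suffices to
adjoin an $n$th root of each generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write \eqref{weierstrass} as
\[
\bigl(y+\tfrac12(a_1x+a_3)\bigr)^2=(x-e_1)(x-e_2)(x-e_3),
\]
with distinct algebraic numbers $e_i$. Put $\beta=(e_1+e_2)/2$ and choose
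$\alpha$ with $\alpha^2=(e_1-e_2)/4$. Over $K=\Q(e_1,e_2,e_3,\alpha)$, the
change of variables
\[
x=\alpha^2X+\beta,\qquad y+\tfrac12(a_1x+a_3)=\alpha^3Y
\]
gives \eqref{model}, with $\lambda=(e_3-\beta)/\alpha^2\ne\pm2$. Choose
$N$ so that, at every $v\nmid N$, the numbers $\beta$ and $\lambda$ are
integral and the numbers $\alpha$ and $\lambda^2-4$ are units.

Let $P$ satisfy \eqref{power}, and let $X,Y\in K$ be its new coordinates.
Discarding at most three points, we assume $Y\ne0$. If $v\nmid N$ is a
valuation of any number field containing $K$, then
\begin{equation}\label{poles}
v(X)<0\quad\Longrightarrow\quad v(X)=v(x(P))=-2f\,v(q).
\end{equation}

\smallskip
\emph{The square root.}
We claim that $v(X^2-4)$ is even for each valuation $v\nmid N$ of $K$. If
$v(X)<0$, it equals $2v(X)$. Otherwise $X^2-4$ and $X-\lambda$ are
integral at $v$, and at least one of them is a unit, because
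\[
(X^2-4)-(X-\lambda)(X+\lambda)=\lambda^2-4.
\]
By \eqref{model}, $v(X^2-4)$ is then $0$ or $2v(Y)$, which proves the
claim. Lemma~\ref{roots} now provides a finite extension $L/K$,
independent of $P$, which contains $u=\frac12(X+\sqrt{X^2-4})$. This
number satisfies
\[
X=u+u^{-1},\qquad X^2-4=(u-u^{-1})^2\ne0.
\]

\smallskip
\emph{The $2f$th root.}
Let $v\nmid N$ be a valuation of $L$. If $v(u)\ne0$, then
$v(X)=-|v(u)|<0$. So \eqref{poles} shows that $2f$ always divides $v(u)$.
Lemma~\ref{roots} provides a finite extension $M/L$, independent of $P$,
in which $u=s^{2f}$ for some $s\in M^*$.

\smallskip
\emph{The curve.}
Put $w=s^fY/(u-u^{-1})\in M$. By \eqref{model},
\[
w^2=u(X-\lambda)=u^2-\lambda u+1=s^{4f}-\lambda s^{2f}+1,
\]
so $(s,w)$ is an $M$-rational point on \eqref{curve}. Since
$\lambda\ne\pm2$, the polynomial $t^2-\lambda t+1$ has two distinct
non-zero roots. Hence the right hand side of \eqref{curve} has $4f$
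distinct roots, and \eqref{curve} is a hyperelliptic curve of genus
$2f-1\ge3$. Faltings' Theorem leaves finitely many possibilities for $s$,
hence for
\[
x(P)=\alpha^2(s^{2f}+s^{-2f})+\beta,
\]
and hence for $P$.
\end{proof}

The hypothesis on $P$ was used only to ensure that $2f\mid v(X)$ whenever
$v\nmid N$ and $v(X)<0$. Taking $N$ to be divisible by a fixed integer
$b\ne0$ therefore deals with the equation $B_P=bq^f$, which is also
mentioned in \cite{ers}. The version for number fields (see
\cite{thesis}) follows as well. If $E$ is defined over a number field $k$
and $S$ is a finite set of valuations of $k$, then only finitely many
$P\in E(k)$ satisfy $2f\mid v(x(P))$ for all $v\notin S$ with
$v(x(P))<0$. To see this, take $K=k(e_1,e_2,e_3,\alpha)$ and make $N$
divisible by the rational primes below $S$.

\section{The curve $w^2=s^{4f}-\lambda s^{2f}+1$}\label{curvesection}

Read backwards, the substitutions above define a map from \eqref{curve} to
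\eqref{model}, namely
\begin{equation}\label{map}
X=s^{2f}+s^{-2f},\qquad Y=ws^{-f}(s^{2f}-s^{-2f}).
\end{equation}
Indeed, $w^2s^{-2f}=X-\lambda$ and $(s^{2f}-s^{-2f})^2=X^2-4$. This is the
covering referred to in the introduction. It has degree $4f$, and the
fibre over the origin consists of the four points with $s=0$ or
$s=\infty$, each of ramification index $f$.

\begin{proof}[Proof of Proposition \ref{converse}]
Let $P$ be the image of $(s,w)$ under \eqref{map}. Its first coordinate is
\[
\frac{a^{4f}+b^{4f}}{(ab)^{2f}}.
\]
This fraction is in lowest terms because $\gcd(a,b)=1$, so $B_P=|ab|^f$.
Since \eqref{model} has integer coefficients, Theorem~\ref{main} bounds
$|ab|$. There are thus finitely many values of $s$, and each gives at most
two values of $w$.
\end{proof}

\end{document}
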